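\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\title[A short proof of rigidity for braided r-categories]{A short proof of rigidity for braided r-categories of moderate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A recent theorem of McRae says that an object $X$ of an abelian pivotal braided r-category with simple unit is rigid as soon as $\mathrm{End}(X^{\otimes n})$ or $\mathrm{Hom}((DX)^{\otimes n}\otimes X^{\otimes n},\mathbf{1})$ has dimension less than $n!$ for one value of $n$. We give a short, self-contained proof that does not use the pivotal structure. Unless a certain obstruction is present, a coevaluation can be built directly from a pullback. If the obstruction is present, a triangular system of $n+1$ contractions shows that the rank of a linear map between the two morphism spaces grows by a factor of at least $n+1$ from $n$ to $n+1$.
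\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\Bbbk$ is an arbitrary field and $\cC$ is a $\Bbbk$-linear abelian monoidal category, with bilinear tensor product $\otimes$ and unit object $\vac$. We omit associativity and unit isomorphisms from the notation. An object $Y$ is a \textit{left dual} of $X$ if there are an evaluation $e: Y\otimes X\rightarrow\vac$ and a coevaluation $i_X:\vac\rightarrow X\otimes Y$ satisfying the zigzag identities
\begin{equation}\label{eqn:zigzag}
(\Id_X\otimes e)\circ(i_X\otimes\Id_X)=\Id_X,\qquad (e\otimes\Id_Y)\circ(\Id_Y\otimes i_X)=\Id_Y.
\end{equation}
In this situation $X$ is called a \textit{right dual} of $Y$, and an object with duals on both sides is called \textit{rigid}.

Our categories will have a braiding $c$. It is then a standard fact that a left dual $Y$ of $X$ is also a right dual, by means of $e\circ c_{X,Y}$ and $c_{Y,X}^{-1}\circ i_X$ (see \cite[Section 7]{JS}, or the proof of \cite[Lemma 2.1]{EP}). So rigidity comes down to solving \eqref{eqn:zigzag}. In many examples $Y$ and $e$ are given in advance, and the whole difficulty is to find $i_X$.

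\subsection{Main results}

The r-categories of Boyarchenko and Drinfeld \cite{BD} axiomatize these examples. In an r-category, each functor $\Hom(-\otimes X,\vac)$ is represented by an object $DX$, and $D$ is an anti-equivalence. Our purpose is to give a short proof of the following result (Theorem \ref{thm:main} below), which for pivotal $\cC$ is the main theorem of McRae's paper \cite{M2}.

\begin{thm}\label{thm:intro-main}
Let $X$ be an object of a $\Bbbk$-linear abelian braided r-category whose unit object is simple. Suppose that for some $n\in\ZZ_{\geq 1}$, at least one of the spaces
\begin{equation*}
\Hom((DX)^{\otimes n}\otimes X^{\otimes n},\vac),\qquad\End(X^{\otimes n})
\end{equation*}
has dimension less than $n!$. Then $DX$ is a left dual of $X$, and $X$ is rigid.
\end{thm}

No other finiteness assumption is made. Counting composition factors then gives \cite[Corollary 1.2]{M2}, again without a pivotal structure (Corollary \ref{cor:finite} below):

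\begin{cor}
A locally finite $\Bbbk$-linear abelian braided r-category is rigid if its unit object is simple and it has only finitely many simple objects up to isomorphism.
\end{cor}

The link between rigidity and the \textit{moderate growth} condition $\dim\End(X^{\otimes n})<n!$ was discovered by Etingof and Penneys \cite{EP}. They treat indecomposable $X$ such that $\vac$ is a direct summand of some $X\otimes Y$. The splitting lets them close up braids, and if $X$ is not rigid, the resulting bilinear form shows that the positive braids lifting the $n!$ permutations act independently on $X^{\otimes n}$.

The proof in \cite{M2}, which is the only earlier proof of the pivotal case that we know, does without such a splitting. It has two steps. The first concerns a morphism $\Phi_X: X\otimes DX\rightarrow D(X\otimes DX)$, and shows that if $X$ is not rigid, then the pivotal trace $X\otimes DX\rightarrow\vac$ is non-zero on $K=\Ker\Phi_X$. It draws on an injectivity criterion for $\Phi_X$ \cite[Lemma 3.3 and Theorem 3.4]{M1}, the self-duality of $\Phi_X$ \cite[Proposition 3.5]{M1}, the correspondence between pivotal structures and twists \cite[Proposition 7.1]{BD}, and the equivalence of rigidity with invertibility of $\Phi_X$ \cite[Corollary 3.6]{BD}. The second step runs the argument of \cite{EP} with a form valued in $\Hom(K^{\otimes n},\vac)$. It uses a normal form for the lifted permutations, the braid identity \cite[Lemma 2.3]{EP}, a rule for transferring braids from $X^{\otimes n}$ to $(DX)^{\otimes n}$, and a diagram calculation for crossings of both signs.

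We keep the division into two steps, but need none of the ingredients just listed. In the first step, we do not try to show that $\Phi_X$ is injective, self-dual, or invertible. We regard $X\otimes DX$ as a non-unital algebra, for which a coevaluation would be a unit. A pullback provides a unit defined over an object $U$ that surjects onto $\vac$. The usual one-line proof that a left unit equals a right unit then shows that it descends to $\vac$.

In the second step, we add one tensor factor at a time and ask only for triangularity in place of orthogonality. There are $n+1$ factors of $X^{\otimes(n+1)}$ with which $DX$ can be contracted. Tested against $n+1$ insertions of the obstruction from the first step, these contractions form a triangular matrix with epimorphisms on the diagonal. The verification takes one use of the hexagon axiom and one use of naturality of the braiding. Both bounds in Theorem \ref{thm:intro-main} come from this single count.

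\subsection{Application to vertex operator algebras}

Let $V$ be a simple self-contragredient vertex operator algebra. McRae deduces from Theorem \ref{thm:intro-main} that the category of $C_1$-cofinite grading-restricted generalized $V$-modules is rigid whenever it is closed under contragredients \cite[Theorem 4.4]{M2}. He also settles Huang's conjecture that grading-restricted generalized $V$-modules form a possibly non-semisimple modular tensor category when $V$ is $\ZZ_{\geq 0}$-graded and $C_2$-cofinite \cite[Theorem 4.5]{M2}. Sections \ref{sec:criterion} and \ref{sec:growth} below supply the categorical rigidity results on which these theorems rest. We do not change the vertex algebraic part of their proofs and do not repeat it.

\subsection{AI use disclosure and attribution}

This paper, including its proofs, was written by the AI system Claude.

The idea of forcing factorial growth with positive braids and a vanishing curl is from \cite{EP}, and our braids $w_j$ are a variant of the coset representatives used there. The idea of testing on the radical of the trace form on $X\otimes DX$ is from \cite{M2}. That paper attributes its argument to ChatGPT, prompted by Bin Gui; the condition on $\Hom((DX)^{\otimes n}\otimes X^{\otimes n},\vac)$ is McRae's own.

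Theorem \ref{thm:criterion} is a twist-free version of \cite[Theorem 2.3]{M2}, which goes back to \cite[Section 3]{M1}. Wang and Yang \cite{WY} prove a closely related criterion, that $X$ is rigid if the unit of its internal endomorphism algebra lies in the image of the rank-one map. They also pass from a kernel condition to rigidity, using a twist and a self-duality identity. Our descent argument is modeled on the classical proof that a surjective pairing in a Morita context is bijective \cite[Chapter II]{Ba}. What this paper contributes is the direct proof of the criterion through Lemma \ref{lem:four}, and the triangular induction of Section \ref{sec:growth}.

\section{A criterion for rigidity in braided r-categories}\label{sec:criterion}

From now on, $\cC$ is a $\Bbbk$-linear abelian braided \textit{r-category}. Explicitly, each object $A$ comes with an object $DA$ and a morphism $e_A: DA\otimes A\rightarrow\vac$ such that
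\begin{equation}\label{eqn:represent}
\Hom(B,DA)\longrightarrow\Hom(B\otimes A,\vac),\qquad g\longmapsto e_A\circ(g\otimes\Id_A)
\end{equation}
is bijective for all $B$. For $f: B\rightarrow A$, one defines $Df: DA\rightarrow DB$ by
\begin{equation}\label{eqn:Df}
e_B\circ(Df\otimes\Id_B)=e_A\circ(\Id_{DA}\otimes f),
\end{equation}
and the contravariant functor $D$ is required to be an anti-equivalence.

Fix an object $X$, and write
\begin{equation*}
Y=DX,\qquad P=X\otimes Y,\qquad e=e_X,\qquad t=e\circ c_{X,Y}: P\longrightarrow\vac.
\end{equation*}
We first record two standard consequences of the definition.

\begin{lem}\label{lem:basic}
\textup{(1)} The tensor product is right exact in each variable. In particular, tensoring with any object preserves epimorphisms.

\textup{(2)} A morphism $f: A\rightarrow X$ is determined by either one of $e\circ(\Id_Y\otimes f)$ and $t\circ(f\otimes\Id_Y)$. A morphism $g: A\rightarrow Y$ is determined by either one of $e\circ(g\otimes\Id_X)$ and $t\circ(\Id_X\otimes g)$.
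\end{lem}
\begin{proof}
(1) By \eqref{eqn:represent}, the functor $\Hom(-\otimes A,DZ)$ is isomorphic to $\Hom(-,D(A\otimes Z))$, so it turns cokernels into kernels. Since every object is isomorphic to some $DZ$, the functor $-\otimes A$ is right exact. The braiding identifies it with $A\otimes -$.

(2) The claims about $e$ follow from \eqref{eqn:represent}, \eqref{eqn:Df}, and faithfulness of $D$. Those about $t$ follow in turn, since $t\circ(f\otimes\Id_Y)=e\circ(\Id_Y\otimes f)\circ c_{A,Y}$ and $t\circ(\Id_X\otimes g)=e\circ(g\otimes\Id_X)\circ c_{X,A}$.
\end{proof}

It helps to think of $P$ as an algebra of finite-rank operators, with trace $t$ and multiplication
\begin{equation*}
\mu=\Id_X\otimes e\otimes\Id_Y: P\otimes P\longrightarrow P.
\end{equation*}
Any $u: U\rightarrow P$ acts on $X$ from the left and on $Y$ from the right, through
\begin{align*}
L(u)&=(\Id_X\otimes e)\circ(u\otimes\Id_X): U\otimes X\longrightarrow X,\\
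R(u)&=(e\otimes\Id_Y)\circ(\Id_Y\otimes u): Y\otimes U\longrightarrow Y.
\end{align*}
The identities \eqref{eqn:zigzag} now read $L(i_X)=\Id_X$ and $R(i_X)=\Id_Y$. Directly from the definitions,
\begin{equation}\label{eqn:mu}
\mu\circ(u\otimes\Id_P)=L(u)\otimes\Id_Y,\qquad\mu\circ(\Id_P\otimes u)=\Id_X\otimes R(u).
\end{equation}
The next lemma gives four ways to say that $u$ acts as a scalar $p$.

\begin{lem}\label{lem:four}
For morphisms $u: U\rightarrow P$ and $p: U\rightarrow\vac$, the following are equivalent:
\begin{align*}
&\textup{(a)}\quad L(u)=p\otimes\Id_X, &&\textup{(c)}\quad t\circ\mu\circ(u\otimes\Id_P)=p\otimes t,\\
&\textup{(b)}\quad R(u)=\Id_Y\otimes p, &&\textup{(d)}\quad t\circ\mu\circ(\Id_P\otimes u)=t\otimes p.
\end{align*}
\end{lem}
\begin{proof}
We apply the four injective operations of Lemma \ref{lem:basic}(2). By \eqref{eqn:mu}, the operation $f\mapsto t\circ(f\otimes\Id_Y)$ turns (a) into (c), and $g\mapsto t\circ(\Id_X\otimes g)$ turns (b) into (d). Applying $f\mapsto e\circ(\Id_Y\otimes f)$ to (a), or $g\mapsto e\circ(g\otimes\Id_X)$ to (b), gives the same equation
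\begin{equation*}
(e\otimes e)\circ(\Id_Y\otimes u\otimes\Id_X)=e\circ(\Id_Y\otimes p\otimes\Id_X).\qedhere
\end{equation*}
\end{proof}

The criterion says that $X$ is rigid if every operator that acts as zero has trace zero.

\begin{thm}\label{thm:criterion}
Suppose that $t\circ k=0$ for every morphism $k: N\rightarrow P$ with $L(k)=0$. Then $Y$ is a left dual of $X$ with evaluation $e$.
\end{thm}
\begin{proof}
Let $\Phi: P\rightarrow DP$ and $\tau:\vac\rightarrow DP$ correspond under \eqref{eqn:represent} to $t\circ\mu$ and $t$, respectively. As $D$ is an anti-equivalence, there is a morphism $k: N\rightarrow P$ such that $Dk: DP\rightarrow DN$ is a cokernel of $\Phi$. By \eqref{eqn:Df}, the morphisms $Dk\circ\Phi$ and $Dk\circ\tau$ correspond under \eqref{eqn:represent} to
\begin{equation*}
e_P\circ(\Phi\otimes k)=t\circ\mu\circ(\Id_P\otimes k)\qquad\text{and}\qquad e_P\circ(\tau\otimes k)=t\circ k.
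\end{equation*}
The first of these is zero, so the pair $(k,0)$ satisfies (d), and $L(k)=0$ by Lemma \ref{lem:four}. By hypothesis the second is then zero too. Hence $\tau$ factors through $\Ker Dk=\im\Phi$.

Pull back the epimorphism $P\rightarrow\im\Phi$ along $\vac\rightarrow\im\Phi$. Since $\cC$ is abelian, this gives an epimorphism $p: U\rightarrow\vac$ and a morphism $u: U\rightarrow P$ with $\Phi\circ u=\tau\circ p$. Under \eqref{eqn:represent}, this equation is (c). So $(u,p)$ also satisfies (a) and (b), and the two formulas in \eqref{eqn:mu} give
\begin{equation*}
p\otimes u=\mu\circ(u\otimes u)=u\otimes p
\end{equation*}
as morphisms $U\otimes U\rightarrow P$. If $\kappa: J\rightarrow U$ is the kernel of $p$, it follows that
\begin{equation*}
u\circ\kappa\circ(p\otimes\Id_J)=p\otimes(u\circ\kappa)=u\otimes(p\circ\kappa)=0.
\end{equation*}
But $p\otimes\Id_J$ is an epimorphism, so $u\circ\kappa=0$, and therefore $u=i_X\circ p$ for some $i_X:\vac\rightarrow P$. Now (a) and (b) become
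\begin{equation*}
L(i_X)\circ(p\otimes\Id_X)=p\otimes\Id_X,\qquad R(i_X)\circ(\Id_Y\otimes p)=\Id_Y\otimes p.
\end{equation*}
Cancelling the epimorphisms $p\otimes\Id_X$ and $\Id_Y\otimes p$ leaves \eqref{eqn:zigzag}.
\end{proof}

\section{Rigidity from moderate growth}\label{sec:growth}

We keep the notation of Section \ref{sec:criterion} and abbreviate $A^{\otimes n}$ to $A^n$, with $A^0=\vac$. Fix $n\geq 0$ and a morphism $k: N\rightarrow P$. For $0\leq j\leq n$, define
\begin{align*}
w_j&=\Id_{X^{n-j}}\otimes c_{X,X^j}: X^{n+1}\longrightarrow X^{n+1},\\
d_j&=(\Id_{X^n}\otimes t)\circ(w_j\otimes\Id_Y): X^{n+1}\otimes Y\longrightarrow X^n,\\
s_j&=(w_j^{-1}\otimes\Id_Y)\circ(\Id_{X^n}\otimes k): X^n\otimes N\longrightarrow X^{n+1}\otimes Y.
\end{align*}
If the factors of $X^{n+1}$ are numbered $0,\ldots,n$ from the right, then $d_j$ contracts factor $j$ with $Y$, while $s_j$ uses $k$ to produce factor $j$ and $Y$.

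\begin{lem}\label{lem:triangular}
We have $d_i\circ s_i=\Id_{X^n}\otimes(t\circ k)$ for $0\leq i\leq n$. If $L(k)=0$, then also $d_j\circ s_i=0$ for $0\leq i<j\leq n$.
\end{lem}
\begin{proof}
The first claim is immediate. For the second, the hexagon axiom and $t=e\circ c_{X,Y}$ give
\begin{equation*}
d_j=\Id_{X^{n-j}}\otimes\big((\Id_{X^j}\otimes e)\circ c_{X,X^j\otimes Y}\big).
\end{equation*}
Since $i<j$, the braid $w_i^{-1}$ involves only the rightmost $j$ factors, so $w_i^{-1}=\Id_{X^{n-j+1}}\otimes g$ for some $g\in\End(X^j)$. Thus
\begin{equation*}
s_i=\Id_{X^{n-j}}\otimes\Id_X\otimes h,\qquad\text{where}\quad h=(g\otimes\Id_Y)\circ(\Id_{X^{j-1}}\otimes k).
\end{equation*}
Omitting the common factor $\Id_{X^{n-j}}$ and using naturality of $c$, we find that $d_j\circ s_i$ is
\begin{align*}
(\Id_{X^j}\otimes e)\circ c_{X,X^j\otimes Y}\circ(\Id_X\otimes h)
&=(\Id_{X^j}\otimes e)\circ(h\otimes\Id_X)\circ c_{X,X^{j-1}\otimes N}\\
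&=g\circ(\Id_{X^{j-1}}\otimes L(k))\circ c_{X,X^{j-1}\otimes N}=0.\qedhere
\end{align*}
\end{proof}

This is all that the main theorem requires.

\begin{thm}\label{thm:main}
Let $X$ be an object of a $\Bbbk$-linear abelian braided r-category whose unit object is simple. Suppose that for some $n\in\ZZ_{\geq 1}$, at least one of the spaces
\begin{equation*}
\Hom((DX)^{\otimes n}\otimes X^{\otimes n},\vac),\qquad\End(X^{\otimes n})
\end{equation*}
has dimension less than $n!$. Then $DX$ is a left dual of $X$, and $X$ is rigid.
\end{thm}
\begin{proof}
Suppose that $Y=DX$ is not a left dual of $X$. By Theorem \ref{thm:criterion}, there is a morphism $k: N\rightarrow P$ with $L(k)=0$ and $t\circ k\neq 0$. Since $\vac$ is simple, $t\circ k$ is an epimorphism.

Define $t_n: X^n\otimes Y^n\rightarrow\vac$ by $t_0=\Id_\vac$ and $t_{n+1}=t_n\circ(\Id_{X^n}\otimes t\otimes\Id_{Y^n})$, and let $H_n$ be the image of the linear map
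\begin{equation*}
F_n:\End(X^n)\longrightarrow\Hom(X^n\otimes Y^n,\vac),\qquad f\longmapsto t_n\circ(f\otimes\Id_{Y^n}).
\end{equation*}
The braiding identifies the target with $\Hom(Y^n\otimes X^n,\vac)$, so both spaces in the statement have dimension at least $\dim H_n$. We reach a contradiction by proving $\dim H_n\geq n!$ for all $n$. As $H_0=\End(\vac)\neq 0$, it is enough to show that
\begin{equation}\label{eqn:injection}
(\varphi_0,\ldots,\varphi_n)\longmapsto\sum_{j=0}^n\varphi_j\circ(d_j\otimes\Id_{Y^n})
\end{equation}
is an injective linear map $H_n^{\oplus(n+1)}\rightarrow H_{n+1}$.

This map takes values in $H_{n+1}$ because, for $f\in\End(X^n)$,
\begin{equation*}
F_n(f)\circ(d_j\otimes\Id_{Y^n})=t_n\circ(f\otimes t\otimes\Id_{Y^n})\circ(w_j\otimes\Id_{Y^{n+1}})=F_{n+1}\big((f\otimes\Id_X)\circ w_j\big).
\end{equation*}
For injectivity, take a non-zero tuple, let $i$ be the least index with $\varphi_i\neq 0$, and precompose the sum in \eqref{eqn:injection} with $s_i\otimes\Id_{Y^n}$. The terms with $j<i$ vanish by the choice of $i$, and those with $j>i$ vanish by Lemma \ref{lem:triangular}. What remains is
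\begin{equation*}
\varphi_i\circ\big(\Id_{X^n}\otimes(t\circ k)\otimes\Id_{Y^n}\big).
\end{equation*}
The morphism in parentheses is an epimorphism by Lemma \ref{lem:basic}(1), so this is non-zero, and \eqref{eqn:injection} is injective.

Thus $Y$ is a left dual of $X$. As recalled in the introduction, the braiding makes it a right dual as well.
\end{proof}

We finish with the finite case. Recall that $\cC$ is \textit{locally finite} if its morphism spaces are finite dimensional and every object $A$ has finite length $\ell(A)$. The estimate below is the one in \cite[Theorem 3.7]{M2}. We apply it to all objects and not only to simple ones, so that no theorem on extensions of rigid objects is needed.

\begin{cor}\label{cor:finite}
A locally finite $\Bbbk$-linear abelian braided r-category is rigid if its unit object is simple and it has only finitely many simple objects up to isomorphism. Left duals are given by $D$.
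\end{cor}
\begin{proof}
Let $b\geq 1$ bound the length of the tensor product of any two simple objects. By right exactness, $\ell(A\otimes B)$ is subadditive on short exact sequences in each variable, so $\ell(A\otimes B)\leq b\,\ell(A)\ell(B)$. Similarly, left exactness of $\Hom(-,\vac)$ and simplicity of $\vac$ give $\dim\Hom(A,\vac)\leq\ell(A)\dim\End(\vac)$. Since $\ell(DX)=\ell(X)$, every object $X$ satisfies
\begin{equation*}
\dim\Hom((DX)^{\otimes n}\otimes X^{\otimes n},\vac)\leq(b\,\ell(X))^{2n}\dim\End(\vac).
\end{equation*}
The right side is less than $n!$ for large $n$, so Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
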